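\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Sm}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varrho_\star}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\sE}{\mathsf E}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\ta}{\widetilde\alpha}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Existence and breakdown of smooth quantum Maxwellians}
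\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimizer of the von Neumann entropy when the density, the current and the energy are prescribed at every point. The quantum fluid models of Degond and Ringhofer assume that this minimizer is a quantum Maxwellian, namely the exponential of a second order differential operator with smooth coefficients. A representation of this type was known only in dimension one, with bounded measurable coefficients. We prove that it holds on any closed manifold of any dimension, for arbitrary smooth density, velocity and temperature, as soon as $\hbar$ is small, and we justify the expansion in powers of $\hbar^2$ to all orders. We then show that the assumption is false in general in dimension $d\geq3$. For every $q>1$ we give explicit constraints without current, polynomial on the sphere and rational on $\Rm^d$, whose minimizer exists but admits no representation with an inverse temperature in $L^q_{\rm loc}$. On an interval, this breakdown does not occur.
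\end{abstract}

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{prob}
\min_{\calA} S(\varrho),\qquad S(\varrho)=\Tr(\varrho\log\varrho-\varrho),
\end{equation}
where $\calA$ is the set of density operators whose density $n$, velocity $u$ and temperature $T$ are given functions of the position. The classical analogue of \eqref{prob} is solved by the Maxwellian $\exp(-A_0-B_0\cdot\xi-\beta_0|\xi|^2)$, with Lagrange multipliers
\begin{equation}\label{class}
A_0=\frac{|u|^2}{2T}-\log\frac{n}{(2\pi T)^{d/2}},\qquad B_0=-\frac uT,\qquad \beta_0=\frac1{2T}.
\end{equation}

Degond and Ringhofer \cite{DR} based a theory of quantum fluids on \eqref{prob}, following the classical moment closures of Levermore \cite{Lev}. The minimizer having the same moments as $\varrho$ is the equilibrium $\varrho_{\rm eq}[\varrho]$ in the quantum Liouville-BGK equation
\begin{equation}\label{bgk}
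\partial_t\varrho=\frac{i\hbar}2[\Delta,\varrho]+\frac1\tau\big(\varrho_{\rm eq}[\varrho]-\varrho\big),
\end{equation}
and its higher moments close the fluid equations. Local Gibbs states of the same kind appear in the derivation of the Euler equations by Nachtergaele and Yau \cite{NY}. In the models of \cite{DR}, the minimizer is written as a \emph{quantum Maxwellian}
\begin{equation}\label{qm}
\varrho_\alpha=(2\pi\hbar)^de^{-H(\alpha)},\qquad
H(\alpha)=-\hbar^2\dv(\beta\nabla\,\cdot\,)-i\hbar\Big(B\cdot\nabla+\frac12\dv B\Big)+A,
\end{equation}
where $\alpha=(A,B,\beta)$ and $2\beta$ plays the role of an inverse temperature. The multipliers $\alpha$ are then differentiated, and explicit models are obtained by expanding them formally in powers of $\hbar$, see \cite{DR,DGM,JMM}. The theory therefore rests on one question: are smooth constraints produced by smooth multipliers?

When the density alone is prescribed, the minimizer of the free energy was characterized in \cite{MP} in dimension one and in \cite{DP-JFA} in $\Rm^d$. The principal part of $H$ is then known in advance. With the energy constraint, the existence of minimizers is studied in \cite{DP-JMPA,DP-Gibbs}; we do not use these results. The closest work to ours is that of Duboscq and Pinaud \cite{DP}. They show that on an interval the minimizer has the form \eqref{qm} in a weak sense, with a bounded measurable $\beta\geq0$, and they ask whether smoother constraints give a smoother $\beta$. The characterization in higher dimensions is left open in \cite{DP,DP-Gibbs}.

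We obtain the following answers.
\begin{itemize}
\item In every dimension, and for all smooth $n>0$, $u$, $T>0$, smooth multipliers exist when $\hbar$ is small. The formal series in $\hbar^2$ is their asymptotic expansion (Theorem \ref{th1}).
\item In dimension $d\geq3$ the smallness of $\hbar$ cannot be removed, even for real analytic constraints without current. The multiplier $\beta$ is forced to concentrate on a set of codimension two, where the prescribed temperature is positive (Theorem \ref{th2} and Corollary \ref{corR}).
\item In the one-dimensional setting of \cite{DP}, smooth constraints always give multipliers that are smooth inside the interval (Proposition \ref{prop1d}).
\end{itemize}

The difficulty in the first result is that the linearization of the map from multipliers to moments is not close to its classical limit. At wavelengths shorter than $\hbar$ it is a smoothing operator of mixed order, which acts differently on the longitudinal and transverse parts of the current. We identify spaces between which it is an isomorphism, with an inverse bounded by a power of $\hbar^{-1}$. For the second result, we view the minimizer as a map into the unit sphere of $\ell^2$ with prescribed energy density, as in the heat kernel embeddings of \cite{BBG}. Related problems for the variance of a map are considered in \cite{Nay}. We use two standard tools from the theory of harmonic maps, the stress-energy identity and the Poincar\'e inequality on circles. Near a deep well of the temperature, their combination shows that a concentration of $\beta$ at one scale persists at all smaller scales.

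Section \ref{secmain} contains the setting and the statements. The two theorems are proved in Sections \ref{sec1} and \ref{sec2}, and the remaining proofs are in Section \ref{secother}.

\section{Main results}\label{secmain}

\paragraph{Notation.} Unless stated otherwise, $\Omega$ is a compact connected Riemannian manifold without boundary, of dimension $d\geq1$, for instance a flat torus. Vector fields are identified with one-forms, $\curl$ is the exterior derivative of a one-form, and $\Delta\leq0$ is the Hodge Laplacian. The Sobolev space $H^t$ has the norm $\|f\|_t=\|(1-\Delta)^{t/2}f\|_{L^2}$. We write $\calJ^s$ for the Banach space of self-adjoint operators $\varrho$ on $L^2$ such that $(1-\Delta)^{s/2}\varrho(1-\Delta)^{s/2}$ is trace class. A density operator is a nonnegative trace class operator; its eigenvalues are $\rho_0\geq\rho_1\geq\dots$, with orthonormal eigenfunctions $\phi_p$. The set of density operators in $\calJ^1$ is $\calE^+$.

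\paragraph{Setting of the problem.} The moments $m[\varrho]=(n,j,k)$ of $\varrho\in\calE^+$ are
\[
n=\sum_p\rho_p|\phi_p|^2,\qquad j=\hbar\sum_p\rho_p\Im(\overline{\phi_p}\nabla\phi_p),\qquad k=\hbar^2\sum_p\rho_p|\nabla\phi_p|^2 ,
\]
and the feasible set is $\calA(m)=\{\varrho\in\calE^+:m[\varrho]=m\}$. The energy density of the Wigner function is $\frac12(k-\frac{\hbar^2}4\Delta n)$. Prescribing $(n,u,T)$ thus means prescribing
\begin{equation}\label{mh}
m^\hbar=\Big(n,\ nu,\ n|u|^2+d\,nT+\frac{\hbar^2}4\Delta n\Big).
\end{equation}
For real $\alpha=(A,B,\beta)$, the operator $H(\alpha)$ of \eqref{qm} is linear in $\alpha$, and
\[
\Tr\big(H(\alpha)\varrho\big)=(\alpha,m[\varrho]),\qquad (\alpha,m):=\int_\Omega(An+B\cdot j+\beta k)\,dx .
\]
When $\beta>0$, we set $F(\alpha)=m[\varrho_\alpha]$.

\begin{remark}\label{gibbs}
Let $\alpha$ be continuous with $\beta>0$, and let $F(\alpha)=m$. Then $\Tr(\sigma\log\varrho_\alpha)$ takes the same value for all $\sigma\in\calA(m)$, so that $S(\sigma)-S(\varrho_\alpha)$ is the relative entropy $\Tr\sigma(\log\sigma-\log\varrho_\alpha)$. By Klein's inequality, $\varrho_\alpha$ is the unique minimizer of $S$ in $\calA(m)$. Since $H(\alpha)$ determines its coefficients, $\alpha$ is unique as well.
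\end{remark}

\paragraph{Main results.} The first theorem constructs the quantum Maxwellian in the semiclassical regime.

\begin{theorem}\label{th1}
Let $n>0$, $u$ and $T>0$ be smooth on $\Omega$. There is $\hbar_0>0$ such that, for $0<\hbar\leq\hbar_0$, there exists a unique smooth $\alpha^\hbar=(A^\hbar,B^\hbar,\beta^\hbar)$ with $\beta^\hbar>0$ and $F(\alpha^\hbar)=m^\hbar$. In particular $\calA(m^\hbar)$ is not empty, and $\varrho_{\alpha^\hbar}$ is the unique minimizer of $S$ in this set. Moreover,
\[
\alpha^\hbar\sim\alpha_0+\hbar^2\alpha_1+\hbar^4\alpha_2+\dots\qquad\text{in }C^\infty(\Omega),
\]
where $\alpha_0$ is given by \eqref{class} and each $\alpha_i(x)$ depends on finitely many derivatives of $(n,u,T)$ at $x$.
\end{theorem}

There is no restriction on the size of the data or on the vorticity. Together with Lemma \ref{semi} below, the theorem shows that all higher moments of the minimizer, such as the pressure tensor and the heat flux, are asymptotic to their formal expansions. The proof also gives a local existence result for \eqref{bgk} with all three constraints; the density constraint in dimension one is treated in \cite{MP-JDE}.

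\begin{corollary}\label{corbgk}
Let $s>d/2+2$ be an odd integer, let $\tau>0$, and let $\hbar$ be small enough. If $\varrho^0\in\calJ^s$ is a density operator with moments $m^\hbar$, then for some $t_0>0$ equation \eqref{bgk} has a unique mild solution in $C([0,t_0],\calJ^s)$ starting from $\varrho^0$. It consists of density operators.
\end{corollary}

For the negative result we set $\hbar=1$ and allow very rough multipliers. We say that a density operator $\varrho$, on $\Omega$ or on $\Rm^d$, is a \emph{weak quantum Maxwellian with coefficient $\beta$} if it is injective, if the form domain of $-\log\varrho$ contains $C_c^\infty$, and if
\begin{equation}\label{weak}
\langle\psi,(-\log\varrho)\psi\rangle=\calQ(\psi):=\int\Big(\beta|\nabla\psi|^2+\Im(\overline\psi\,B\cdot\nabla\psi)+A|\psi|^2\Big)dx,\qquad\psi\in C_c^\infty .
\end{equation}
Here $\beta\geq0$, $A$ is real, $B$ is a complex vector field, and all three are only assumed to be in $L^1_{\rm loc}$. The imaginary part of $B$ allows potentials that are divergences of integrable fields.

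\begin{theorem}\label{th2}
Let $d\geq3$, $\hbar=1$, and let $\Omega=\Sm^d$ be the unit sphere of $\Rm^{d+1}$. For $0<\delta\leq1$, consider the constraints
\[
n=1,\qquad j=0,\qquad k=\theta:=\frac{\delta+x_1^2+x_2^2}{25}.
\]
Then $S$ has a unique minimizer $\vs$ in $\calA(n,j,k)$. For every $\nu>0$ there is $\delta_0>0$ with the following property. If $\delta\leq\delta_0$ and if $\vs$ is a weak quantum Maxwellian with coefficient $\beta$, then
\begin{equation}\label{conc}
\liminf_{\eps\to0}\ \eps^{-\nu}\int_{\{x_1^2+x_2^2<\eps^2\}}\beta\,dx>0 .
\end{equation}
Consequently, given $q>1$, for $\delta$ small $\vs$ is not a weak quantum Maxwellian with $\beta\in L^q$, and the equation $F(\alpha)=(n,j,k)$ has no smooth solution.
\end{theorem}

The last sentence follows from \eqref{conc} with $\nu<2(1-1/q)$, H\"older's inequality and Remark \ref{gibbs}. The same density, velocity and temperature have smooth multipliers for small $\hbar$, by Theorem \ref{th1}. The proof of Theorem \ref{th2} uses \eqref{weak} only through the two properties \eqref{two} below, which are those established in \cite{DP} in dimension one with a bounded $\beta$. Hence the theorem of \cite{DP} does not extend to $d\geq3$. Curvature plays no essential role, as the next statement shows.

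\begin{corollary}\label{corR}
Let $d\geq3$, $\hbar=1$, $q>1$, and $a(y)=2/(1+|y|^2)$ for $y\in\Rm^d$. Consider the constraints
\[
n=a^d,\qquad j=0,\qquad k=|\nabla\sqrt n|^2+\frac{a^{d+2}}{25}\big(\delta+a^2(y_1^2+y_2^2)\big).
\]
For small $\delta>0$, $S$ has a unique minimizer among the density operators on $L^2(\Rm^d)$ with these moments, and it is not a weak quantum Maxwellian with $\beta\in L^q_{\rm loc}(\Rm^d)$.
\end{corollary}

We finally turn to $\Omega=[0,1]$, with $\hbar=1$. Let $n>0$ and $k>|\nabla\sqrt n|^2$ be smooth on $[0,1]$, and suppose that they are the density and kinetic energy of a density operator. The main theorem of \cite{DP} implies that the minimizer of $S$ under these two constraints is injective, and that there are bounded real functions $A$ and $\beta\geq0$ (denoted there by $A_\star$ and $m_\star$) such that $f_p=\phi_p/\sqrt n$ satisfies
\begin{equation}\label{eq1d}
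\int_0^1n\,(\beta f_p'\chi'+Af_p\chi)\,dx=-\log\rho_p\int_0^1nf_p\chi\,dx,\qquad\chi\in H^1 .
\end{equation}

\begin{proposition}\label{prop1d}
In this situation, $A$ and $\beta$ are smooth on $(0,1)$, and $\beta>0$ there.
\end{proposition}

Some cases remain open. We do not know whether constraints without current always have smooth multipliers in dimension two. Our examples use a rotational symmetry, and so do not cover the flat torus. We also do not address whether they admit a representation with $\beta\in L^1$.

\section{Proof of Theorem \ref{th1}}\label{sec1}

\paragraph{Outline of the proof.} In the first step we solve the equation $F(\alpha)=m^\hbar$ up to an error $O(\hbar^\infty)$. In the second we introduce spaces on which $F$ is smooth. The third and main step is the inversion of the linearized map. In the fourth we correct the approximate solution and prove that the exact solution is smooth. Since the initial error is $O(\hbar^\infty)$, we may lose powers of $\hbar$. We write $a\preceq b$ if $a\leq C\hbar^{-N}b$ for all small $\hbar$, where $C$ and $N$ depend only on the data and on the Sobolev indices involved.

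\subsection{Step 1: An approximate solution}

We use the following standard consequence of the semiclassical functional calculus, see \cite{HR}, \cite[Chapter 8]{DS} and \cite[Chapter 14]{Zw}. It applies because $e^{-x}$ agrees with a Schwartz function on the spectrum of $H(\alpha)$.

\begin{lemma}\label{semi}
Let $\alpha$ vary in a bounded subset of $C^\infty$, with $\beta\geq c>0$, and let $\rho_p,\phi_p$ be the spectral elements of $\varrho_\alpha$. Let $P_1,P_2$ be semiclassical differential operators with principal symbols $p_1,p_2$. Then $\sum_p\rho_p\overline{P_1\phi_p}\,P_2\phi_p$ has an asymptotic expansion in powers of $\hbar$ in $C^\infty(\Omega)$, uniformly in $\alpha$. Its terms are smooth functions of $x$ and of finitely many derivatives of $\alpha$ at $x$, and the first one is
\[
\int_{T_x^*\Omega}\overline{p_1}\,p_2\,e^{-A-B\cdot\xi-\beta|\xi|^2}d\xi .
\]
\end{lemma}

In local coordinates and on half-densities, the Weyl symbols of the operators $H(\alpha)$ have the form $a_0+\hbar^2a_2$. The Weyl symbol of a function of such an operator is a series in $\hbar^2$. Hence $F(\alpha)\sim\sum_i\hbar^{2i}F_i(\alpha)$. The map $F_0$ is the classical moment map. It acts pointwise, and its differential is minus the Gram matrix of $(1,\xi,|\xi|^2)$ for a Gaussian weight, which is invertible. Starting from \eqref{class}, we can therefore determine $\alpha_1,\alpha_2,\dots$ successively so that $\sum\hbar^{2i}\alpha_i$ solves the equation as a formal series. Borel's lemma gives a family $\ta\sim\sum\hbar^{2i}\alpha_i$, bounded in $C^\infty$, with
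\begin{equation}\label{approx}
F(\ta)=m^\hbar+O(\hbar^\infty)\qquad\text{in }C^\infty .
\end{equation}

Choose $C_0$ independent of $\hbar$ such that $\widehat H=H(\ta)+C_0\geq1$. Let $\eps_p$ and $\phi_p$ be the eigenvalues and eigenfunctions of $\widehat H$. The eigenvalues of $\varrho_{\ta}$ are $\rho_p=\kappa e^{-\eps_p}$, with $\kappa=(2\pi\hbar)^de^{C_0}$. Let $\calH^t$ be $H^t$ with the norm $\|\widehat H^{t/2}\psi\|_{L^2}$. Elliptic estimates and the min-max principle give, for integers $t$ and $i\geq0$,
\begin{equation}\label{ell}
\|\psi\|_t\preceq\|\psi\|_{\calH^t}\preceq\|\psi\|_t,\qquad \eps_p\geq c(1+\hbar^2p^{2/d}),\qquad \sum_pe^{-\eps_p/2}\|\phi_p\|_{C^i}^2\preceq1 .
\end{equation}

\subsection{Step 2: The functional setting}

For an integer $t$, let $X^t$ and $Y^t$ be the Hilbert spaces of real triples $\gamma=(A,B,\beta)$ and $m=(n,j,k)$ with norms
\begin{align*}
\|\gamma\|_{X^t}^2&=\|A\|_{t-2}^2+\|B\|_{t-2}^2+\|\dv B\|_{t-2}^2+\|\beta\|_{t-1}^2,\\
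\|m\|_{Y^t}^2&=\|n\|_t^2+\|j\|_{t-1}^2+\|\curl j\|_{t-1}^2+\|k\|_{t-1}^2 .
\end{align*}
These norms are diagonal in a basis of eigenfunctions and of exact or coclosed eigenforms of $\Delta$. In such a basis one checks that $Y^t$ is the dual of $X^{2-t}$ for the pairing $(\gamma,m)$. The operator $1-\Delta$, acting on each component, is an isometry from $X^{t+2}$ to $X^t$ and from $Y^{t+2}$ to $Y^t$.

The choice of $X^t$ comes from the formula $H(\gamma)\phi=c(\gamma)\cdot\calD\phi$, where
\[
\calD\phi=(\phi,\hbar\nabla\phi,\hbar^2\Delta\phi),\qquad c(\gamma)=\Big(A-\frac{i\hbar}2\dv B,\ -iB-\hbar\nabla\beta,\ -\beta\Big).
\]
Separating real and imaginary parts, we find
\begin{equation}\label{cg}
\|\gamma\|_{X^t}\preceq\|c(\gamma)\|_{t-2}\leq C\|\gamma\|_{X^t},\qquad\text{and also}\qquad c(\Delta\gamma)=\Delta c(\gamma).
\end{equation}
We now fix an odd integer $s>d/2+2$, so that $H^{s-2}$ is an algebra.

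\begin{lemma}\label{smooth}
There is $N$ such that, on the ball $\|\alpha-\ta\|_{X^s}<\hbar^N$, the maps $\alpha\mapsto\varrho_\alpha\in\calJ^s$ and $\alpha\mapsto F(\alpha)\in Y^s$ are of class $C^\infty$, and $\|D^2F(\alpha)\|\preceq1$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the complex Banach space of operators that are bounded from $\calH^t$ to $\calH^{t-2}$ for all integers $t\in[2-s,s]$, normed by the largest of these norms. For $\gamma\in X^s$ we have $\|H(\gamma)\|_{\mathcal V}\preceq\|\gamma\|_{X^s}$. Indeed, the range $2\leq t\leq s$ follows from the product rule in Sobolev spaces, the range $t\leq0$ from the symmetry of $H(\gamma)$, and $t=1$ from interpolation.

On the contour $\mathcal C=\{xe^{\pm i\pi/4}:x\geq0\}$, the norm of $(z-\widehat H)^{-1}$ from $\calH^{t-2}$ to $\calH^t$ is at most $\sqrt2$. By a Neumann series,
\[
K_V=\frac1{2\pi i}\int_{\mathcal C}e^{-z/(2s)}(z-\widehat H-V)^{-1}dz
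\]
is holomorphic on $\{\|V\|_{\mathcal V}<1/2\}$, and uniformly bounded from $\calH^{t-2}$ to $\calH^t$ for $2-s\leq t\leq s$. So $K_V^s$ maps $\calH^{-s}$ to $\calH^s$. The embedding of $\calH^s$ in $\calH^{-s}$ has trace norm $\sum\eps_p^{-s}\preceq1$. Therefore $K_V^{2s}=K_V^sK_V^s$ is holomorphic, with values in the trace class operators from $H^{-s}$ to $H^s$, and its norm is $\preceq1$. For $V=H(\alpha-\ta)$ we have $\varrho_\alpha=\kappa K_V^{2s}$, and Cauchy's estimates bound its derivatives when $\|V\|_{\mathcal V}<1/4$.

It remains to see that $\varrho\mapsto m[\varrho]$ is bounded from $\calJ^s$ to $Y^s$. It suffices to consider $\varrho=|\phi\rangle\langle\phi|$ with $\phi\in H^s$. The only point to note is that $\curl j=\hbar\,\Im(\nabla\overline\phi\wedge\nabla\phi)$ belongs to $H^{s-1}$.
\end{proof}

\subsection{Step 3: Inversion of the linearized map}

Let $L=-DF(\ta)$. For smooth $\gamma,\gamma'$, set $V_{qp}=\langle\phi_q,H(\gamma)\phi_p\rangle$ and define $V'_{qp}$ likewise. Duhamel's formula expresses $L$ as the Kubo-Mori two-point function,
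\begin{equation}\label{bkm}
(\gamma',L\gamma)=\sum_{p,q}w_{pq}\overline{V'_{qp}}\,V_{qp},\qquad w_{pq}=\kappa\int_0^1e^{-(1-x)\eps_p-x\eps_q}dx .
\end{equation}

\begin{lemma}\label{coer}
For smooth $\gamma$, we have $\|\gamma\|_{X^1}^2\preceq(\gamma,L\gamma)$.
\end{lemma}

\begin{proof}
Since $w_{pq}\geq\rho_p\int_0^1e^{-x\eps_q}dx\geq\rho_p/(2\eps_q)$,
\[
(\gamma,L\gamma)\geq\frac12\sum_p\rho_p\|H(\gamma)\phi_p\|_{\calH^{-1}}^2 .
\]
Let $\mathsf G(x)=\sum_p\rho_p\overline{\calD\phi_p}\otimes\calD\phi_p$. By Lemma \ref{semi}, $\mathsf G$ converges in $C^\infty$ to the Gram matrix of $(1,i\xi,-|\xi|^2)$ for the classical Maxwellian. Hence $\mathsf G^{-1}$ is bounded in $C^1$ for small $\hbar$. We can then recover the coefficients of $H(\gamma)$ through
\[
c(\gamma)=\mathsf G^{-1}\sum_p\rho_p\,\overline{\calD\phi_p}\;H(\gamma)\phi_p .
\]
This gives $\|c(\gamma)\|_{-1}\leq C\sum_p\rho_p\|\phi_p\|_{C^3}\|H(\gamma)\phi_p\|_{-1}$. We conclude with the Cauchy-Schwarz inequality, \eqref{ell} and \eqref{cg}.
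\end{proof}

\begin{lemma}\label{comm}
For smooth $\gamma$ and every integer $t\geq1$, we have $\|[\Delta,L]\gamma\|_{Y^t}\preceq\|\gamma\|_{X^{t+1}}$.
\end{lemma}

\begin{proof}
By duality, we have to show that
\begin{equation}\label{goal}
|(\Delta\gamma',L\gamma)-(\gamma',L\Delta\gamma)|\preceq\|\gamma'\|_{X^{2-t}}\|\gamma\|_{X^{t+1}} .
\end{equation}
Write $T_p\gamma=H(\gamma)\phi_p$ and $S_p=T_p\Delta-\Delta T_p$. By \eqref{cg}, $S_p\gamma$ contains at most one derivative of $c(\gamma)$. For each integer $b$ there is therefore $i$ such that
\begin{equation}\label{TS}
\|T_p\gamma\|_{b-2}+\|S_p\gamma\|_{b-3}\leq C\|\phi_p\|_{C^i}\|\gamma\|_{X^b}.
\end{equation}
With $g(x)=x^2e^{-x}$, a direct computation gives
\[
w_{pq}=\frac{\rho_p}{\eps_q}+\frac{\rho_q}{\eps_p}+r_{pq},\qquad r_{pq}=-\frac\kappa{\eps_p\eps_q}\,\frac{g(\eps_q)-g(\eps_p)}{\eps_q-\eps_p},
\]
the quotient being $g'(\eps_p)$ when $\eps_q=\eps_p$. If $\eps_q\geq\eps_p$, this quotient is bounded by $Ce^{-\eps_p/2}(1+\eps_q-\eps_p)^{-1}\leq Ce^{-\eps_p/2}\eps_p/\eps_q$, so that $|r_{pq}|\leq C\kappa e^{-\eps_p/2}\eps_q^{-2}$. As $V_{pq}=\overline{V_{qp}}$, formula \eqref{bkm} becomes
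\[
(\gamma',L\gamma)=2\Re\sum_p\rho_p\langle T_p\gamma',\widehat H^{-1}T_p\gamma\rangle+R(\gamma',\gamma),
\]
where, for every integer $b$,
\[
|R(\gamma',\gamma)|\leq C\kappa\sum_pe^{-\eps_p/2}\|T_p\gamma'\|_{\calH^{-b}}\|T_p\gamma\|_{\calH^{b-4}}\preceq\|\gamma'\|_{X^{2-b}}\|\gamma\|_{X^{b-2}} .
\]
Taking $b=t+2$ for $R(\Delta\gamma',\gamma)$ and $b=t$ for $R(\gamma',\Delta\gamma)$, we see that both terms obey the bound in \eqref{goal}. The $p$-th term of the main part contributes to \eqref{goal} through
\[
\langle S_p\gamma',\widehat H^{-1}T_p\gamma\rangle+\langle T_p\gamma',[\Delta,\widehat H^{-1}]T_p\gamma\rangle-\langle T_p\gamma',\widehat H^{-1}S_p\gamma\rangle .
\]
The operator $\widehat H^{-1}$ gains two derivatives and $[\Delta,\widehat H^{-1}]=\widehat H^{-1}[\widehat H,\Delta]\widehat H^{-1}$ gains one, with norms $\preceq1$. By \eqref{TS}, each of the three products is $\preceq\|\phi_p\|_{C^i}^2\|\gamma'\|_{X^{2-t}}\|\gamma\|_{X^{t+1}}$. Summing with \eqref{ell} gives \eqref{goal}.
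\end{proof}

\begin{proposition}\label{inv}
The map $L:X^s\to Y^s$ is an isomorphism, and $\|L^{-1}\|\preceq1$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the spectral projector of $\Delta$ on a bounded interval $[-\lambda,0]$. We claim that for odd $t\geq1$, uniformly in $\lambda$,
\begin{equation}\label{gal}
\|\gamma\|_{X^t}\preceq\|\Pi L\gamma\|_{Y^t}\qquad\text{whenever }\gamma=\Pi\gamma .
\end{equation}
For $t=1$ this follows from Lemma \ref{coer}, because $(\gamma,L\gamma)=(\gamma,\Pi L\gamma)$. If \eqref{gal} holds for $t$, we apply it to $(1-\Delta)\gamma$ and use Lemma \ref{comm}:
\[
\|\gamma\|_{X^{t+2}}\preceq\|\Pi L\gamma\|_{Y^{t+2}}+\|\gamma\|_{X^{t+1}}\leq\|\Pi L\gamma\|_{Y^{t+2}}+\|\gamma\|_{X^t}^{1/2}\|\gamma\|_{X^{t+2}}^{1/2}.
\]
Young's inequality and \eqref{gal} for $t$ then give \eqref{gal} for $t+2$.

In particular $\Pi L$ is invertible on the finite dimensional range of $\Pi$. Given $m\in Y^s$, we solve $\Pi L\gamma=\Pi m$ and take a weak limit in $X^s$ as $\lambda\to\infty$. This yields $\gamma$ with $L\gamma=m$ and $\|\gamma\|_{X^s}\preceq\|m\|_{Y^s}$. Finally $L$ is injective, since Lemma \ref{coer} extends to $X^s$ by density.
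\end{proof}

\subsection{Step 4: Conclusion}

By \eqref{approx}, Lemma \ref{smooth} and Proposition \ref{inv}, for $N'$ large and $\hbar$ small the map
\[
\gamma\mapsto\gamma+L^{-1}\big(F(\ta+\gamma)-m^\hbar\big)
\]
is a contraction of the ball of radius $\hbar^{N'}$ in $X^s$. Its fixed point gives $\alpha^\hbar=\ta+\gamma$ such that
\begin{equation}\label{exact}
F(\alpha^\hbar)=m^\hbar,\qquad\|\alpha^\hbar-\ta\|_{X^s}=O(\hbar^\infty),\qquad DF(\alpha^\hbar):X^s\to Y^s\text{ is invertible}.
\end{equation}
By Sobolev embedding, $\alpha^\hbar$ is continuous and $\beta^\hbar>0$. We define $\hbar_0$ using the smallest admissible $s$. By Remark \ref{gibbs} the solutions obtained for different $s$ coincide, so that the expansion holds in every $X^s$.

It remains to prove that $\alpha^\hbar$ is smooth for each fixed $\hbar\leq\hbar_0$. We use the parameter trick of Angenent \cite{Ang}. Let $\Phi_t$ be the flow of a smooth divergence free vector field $Z$, and let $F^t$ be the moment map for the metric pulled back by $\Phi_t$. Here $B$ is treated as a vector field and $j$ as a one-form. The volume form does not depend on $t$, and the metric enters only through the second order term of $H$ and through the definition of $k$. The proof of Lemma \ref{smooth} therefore shows that $(t,\alpha)\mapsto F^t(\alpha)\in Y^s$ is smooth near $(0,\alpha^\hbar)$. By covariance,
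\[
F^t(\Phi_t^*\alpha^\hbar)=\Phi_t^*m^\hbar .
\]
The right-hand side is smooth in $t$ with values in $Y^s$, and $t\mapsto\Phi_t^*\alpha^\hbar$ is continuous in $X^s$. By \eqref{exact} and the implicit function theorem, including its uniqueness statement, this last map is smooth near $t=0$. Thus all the Lie derivatives $\mathcal L_Z^i\alpha^\hbar$ belong to $X^s$. Finitely many divergence free fields span every tangent space. For such a family, the operator $\sum_Z\mathcal L_Z^{2i}$ is elliptic of order $2i$, and so $\alpha^\hbar\in C^\infty$. This proves Theorem \ref{th1}.

\section{Proof of Theorem \ref{th2}}\label{sec2}

\paragraph{Outline of the proof.} We first construct $\vs$ and obtain bounds that are uniform in $\delta$. In the second step we assume that $\vs$ is a weak quantum Maxwellian, and reduce the eigenvalue equations to a differential equation with values in $\ell^2$. The third step gives a growth inequality near the set $\{x_1=x_2=0\}$. In the fourth we deduce an alternative: either \eqref{conc} holds, or an eigenfunction satisfies a Harnack-type inequality that is impossible for small $\delta$.

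We normalize the volume of $\Sm^d$ to one and divide $\varrho$ by the same factor. This preserves the constraints and shifts $A$ by a constant. We write
\[
x=(\sin r\,e^{i\vartheta},\ \cos r\,z),\qquad r\in[0,\pi/2],\quad z\in\Sm^{d-2},
\]
so that the metric is $dr^2+\sin^2r\,d\vartheta^2+\cos^2r\,dz^2$ and $\theta=(\delta+\sin^2r)/25$. A function of $r$ alone is called radial; its integral is taken against $J(r)dr$, with $J=c_d\sin r\cos^{d-2}r$. The constraints are invariant under $\Gamma=O(2)\times O(d-1)$. Constants $c,C>0$ depend only on $d$ unless indicated otherwise.

\subsection{Step 1: The minimizer}

Let $\mathcal R$ be the set of $\varrho\in\calE^+$ with $n[\varrho]=1$ and $k[\varrho]\leq\theta$. It is convex and contains the projector on the constants. It is compact in trace norm, since $\Tr(-\Delta\varrho)\leq1$ and since $\int\chi k[\varrho]$ is lower semicontinuous for $\chi\geq0$. Denoting by $\mu_p\sim c\,p^{2/d}$ the eigenvalues of $-\Delta$, we have $\sum\rho_p\mu_p\leq\Tr(-\Delta\varrho)$. H\"older's inequality then gives, for some small $c>0$,
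\begin{equation}\label{tail}
\sum_p\rho_p^{1-c}\leq C\qquad\text{on }\mathcal R .
\end{equation}
Hence $S$ is continuous on $\mathcal R$. Being strictly convex, it has a unique minimizer $\vs$ there. By uniqueness, $\vs$ commutes with $\Gamma$ and with complex conjugation. Thus $j[\vs]=0$ and $k[\vs]$ is radial.

Let $\chi(r)=\int_0^r(\theta-k[\vs])^{1/2}$, a Lipschitz function on $\Sm^d$. The operator $e^{i\chi}\vs e^{-i\chi}$ has density $1$, kinetic energy $\theta$, and the same entropy as $\vs$. It is therefore equal to $\vs$, and $k[\vs]=\theta$. It follows that $\vs$ is the unique minimizer in $\calA(1,0,\theta)\subset\mathcal R$.

Take real eigenfunctions of $\vs$, and set $E_p=-\log\rho_p\geq0$ and $\Psi=(\sqrt{\rho_p}\,\phi_p)_p$. The constraints mean that $\Psi:\Sm^d\to\ell^2$ satisfies
\[
|\Psi|=1,\qquad|\nabla\Psi|^2=\theta\leq2/25 .
\]
In particular $\Psi$, and each $\phi_p$ with $\rho_p>0$, is Lipschitz.

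\begin{lemma}\label{bounds}
(i) For each $i\geq0$, the series $\sum_p\rho_pE_p^i\phi_p^2$ converges uniformly and is bounded by a constant $C_i$.

(ii) We have $\rho_0\geq3/5$, and $\rho_p\leq2/5$ for $p\geq1$. The function $\phi_0$ is radial, and $3/5\leq\phi_0\leq5/3$ after a choice of sign.
\end{lemma}

\begin{proof}
Let $\Psi_t$ consist of the components of $\Psi$ with $E_p>t$. The function $|\Psi_t|$ is $1$-Lipschitz and at most $1$. By \eqref{tail},
\[
\|\Psi_t\|_{L^\infty}^{d+2}\leq C\|\Psi_t\|_{L^2}^2=C\sum_{E_p>t}\rho_p\leq Ce^{-ct},
\]
which gives (i). The kernel of $\vs$ is $1-\frac12|\Psi(x)-\Psi(x')|^2$. It lies between $1-\pi^2/25>3/5$ and $1$. Hence $\rho_0\geq3/5$, and the other eigenvalues add up to at most $2/5$. The first eigenfunction is then radial and can be taken nonnegative, and $\frac35\int\phi_0\leq\rho_0\phi_0\leq\int\phi_0$. Since $\|\phi_0\|_{L^2}=1$, (ii) follows.
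\end{proof}

\subsection{Step 2: Reduction to a differential equation}

From now on, $\vs$ is assumed to be a weak quantum Maxwellian. A Lipschitz function is a uniform limit of smooth functions whose gradients converge boundedly almost everywhere. By dominated convergence, and since the form of $-\log\vs$ is closed, \eqref{weak} extends to Lipschitz functions. We shall only use that, for all Lipschitz $\psi$ and all $p$,
\begin{equation}\label{two}
\langle\psi,(-\log\vs)\psi\rangle\leq\calQ(\psi),\qquad\calQ(\psi,\phi_p)=E_p\langle\psi,\phi_p\rangle ,
\end{equation}
where $\calQ(\cdot,\cdot)$ is the associated sesquilinear form.

We average $\calQ$ over $\Gamma$ and over complex conjugation. This preserves \eqref{two} and the integral in \eqref{conc}. We may thus assume that $\beta$ is radial and that
\[
\calQ(\psi)=\int\beta|\nabla\psi|^2+\Lambda(|\psi|^2),\qquad\Lambda(\chi)=\int\Big(\frac12\Im B\cdot\nabla\chi+A\chi\Big).
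\]
Let $e=\sum\rho_pE_p\phi_p^2$, which is bounded by Lemma \ref{bounds}. Take $\psi=\rho_p\chi\phi_p$ in \eqref{two}, with $\chi$ Lipschitz, and sum over $p$. As $\sum\rho_p\phi_p\nabla\phi_p=0$, dominated convergence gives $\int\beta\theta\chi+\Lambda(\chi)=\int e\chi$. Using also $\calQ(1)\geq0$, we obtain
\begin{equation}\label{form}
\calQ(\psi)=\int\Big(\beta|\nabla\psi|^2+(e-\beta\theta)|\psi|^2\Big),\qquad\int\beta\theta\leq\int e\leq C .
\end{equation}

Since $\vs$ commutes with $\Gamma$, its eigenfunctions can be arranged in multiplets $g_p(r)Y(\vartheta,z)$. Here $Y$ runs over an orthonormal basis, for the normalized measure, of the joint eigenspace
\[
-\partial_\vartheta^2Y=l_p^2Y,\qquad-\Delta_zY=\kappa_pY,
\]
whose dimension we call $D_p$. In the rest of this section $p$ labels the multiplets. Set $U(r)=(\sqrt{D_p\rho_p}\,g_p(r))_p\in\ell^2$, and let $\sE,\sL,\sK$ be the diagonal operators with entries $E_p$, $l_p^2$, $\kappa_p$. The constraints become $|U|=1$ and $P+Q+Z=\theta$, where
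\[
P=|U'|^2,\qquad Q=\frac{\langle U,\sL U\rangle}{\sin^2r},\qquad Z=\frac{\langle U,\sK U\rangle}{\cos^2r}.
\]
Moreover $e=\langle U,\sE U\rangle$, and $|\sE^iU|\leq C_i$.

By \eqref{form}, the integral of $\beta$ over $\{\pi/8\leq r\leq3\pi/8\}$ is at most $C$. Test functions $\chi(r)Y(z)$ supported in this region, and the min-max principle, give the following:
\begin{equation}\label{low}
\begin{gathered}
\text{the second radial eigenvalue, and the lowest eigenvalue}\\
\text{with $(l_p,\kappa_p)=(0,d-2)$, are at most $C$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lower}
Let $w=\sin r\cos r$. Then $\beta\sqrt P\geq cw$ almost everywhere, and $|\sL^iU|+|\sK^iU|\leq C_i$ for all $i\geq0$.
\end{lemma}

\begin{proof}
Let $d\mu=\phi_0^2dx$, a probability measure. The equation for $\phi_0$ gives, for Lipschitz $f$,
\begin{equation}\label{gs}
\calQ(f\phi_0)=E_0\int f^2d\mu+\int\beta|\nabla f|^2d\mu .
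\end{equation}
Let $f\phi_0$ be a normalized eigenfunction for the second radial eigenvalue $E'$. By \eqref{low} and Lemma \ref{bounds}, $\log\frac32\leq E'-E_0\leq C$. Replacing $f$ by $\int_0^r|f'|$ does not change $\int\beta|\nabla f|^2d\mu$ and does not decrease the variance of $f$. After subtracting the mean, we thus obtain another eigenfunction for $E'$, and we may assume that $f$ is nondecreasing. Its eigenvalue equation integrates to
\[
\beta J\phi_0^2f'=(E'-E_0)\,I(r),\qquad I(r)=-\int_0^rf\phi_0^2J\,dt .
\]
As a function of $\sigma=\int_0^r\phi_0^2J\,dt\in[0,1]$, $I$ is concave and vanishes at both ends. Its maximum is $\frac12\int|f|d\mu\geq(2\|f\|_{L^\infty})^{-1}\geq c$. Therefore $I\geq c\min(\sigma,1-\sigma)\geq cJw$. Both $\phi_0$ and $f\phi_0$ have weights $\rho_p\geq c$ in $\vs$, so they are bounded by $C$ and their derivatives by $C\sqrt P$. Hence $|f'|\leq C\sqrt P$, and the first claim follows.

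In particular $\beta\geq cw$. Now let $f\phi_0$ be any normalized eigenfunction in the multiplet $p$. By \eqref{gs},
\[
(l_p^2+\kappa_p)\int wf^2\leq\int w|\nabla f|^2\leq CE_p .
\]
Since $d\geq3$, the bounded vector field $\cos(2r)\partial_r$ has divergence at least $c/w-C$, and $J$ vanishes at both ends. Integration by parts and the Cauchy-Schwarz inequality give the Hardy inequality $\int f^2/w\leq C\int(w|\nabla f|^2+f^2)\leq C(1+E_p)$. Since $c\leq(\int f^2)^2\leq\int wf^2\int f^2/w$, we find $l_p^2+\kappa_p\leq C(1+E_p)^2$. The second claim now follows from $|\sE^iU|\leq C_i$.
\end{proof}

Set $W=\beta J\in L^1(0,\pi/2)$ and $X=WU'$. By \eqref{two} and \eqref{form},
\begin{equation}\label{ode}
X'=W\Big(\frac{\sL}{\sin^2r}+\frac{\sK}{\cos^2r}-\theta\Big)U+J(e-\sE)U .
\end{equation}
By Lemma \ref{lower}, $X$ is locally absolutely continuous on $(0,\pi/2)$ with values in $\ell^2$, and
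\begin{equation}\label{flux}
|X|=W\sqrt P\geq cJw .
\end{equation}
If $l_p=0$, test functions need not vanish at $r=0$. The part of $X$ with $l_p=0$ is therefore the integral from $0$ of the corresponding part of the right-hand side of \eqref{ode}.

\subsection{Step 3: A growth inequality}

We begin with the stress-energy identity. Some care is needed because $\beta$ is only integrable.

\begin{lemma}\label{stress}
The function $WP$ is locally absolutely continuous on $(0,\pi/2)$, and
\[
(WP)'=W\Big(\frac{\theta'}2+Q\cot r-Z\tan r\Big)-\frac J2e',\qquad|e'|\leq C\sqrt P .
\]
\end{lemma}

\begin{proof}
Let $\mathsf N$ be one of $\sE,\sL,\sK$. Since $\mathsf NU$ is bounded, $\langle U,\mathsf NU\rangle$ is Lipschitz, with derivative $2\langle\mathsf NU,U'\rangle$. This gives the bound on $e'$, and shows that $P=\theta-Q-Z$ is locally Lipschitz. By \eqref{flux}, $P^{-1/2}=W/|X|$ is locally integrable. Hence $\sqrt P$ is locally absolutely continuous, as one sees by letting $\eps\to0$ in $\sqrt{P+\eps}$. Differentiating $WP=|X|\sqrt P$, we get
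\[
(WP)'=\langle X',U'\rangle+\frac12WP' .
\]
By \eqref{ode} and $\langle U,U'\rangle=0$,
\[
\langle X',U'\rangle=W\Big(\frac{Q'+Z'}2+Q\cot r-Z\tan r\Big)-\frac J2e',
\]
and we conclude with $P+Q+Z=\theta$.
\end{proof}

Let $r_0$ be small and $\delta\leq r_0^2$. We now work on $(0,r_0]$, and denote by $\eta$ constants of the form $C\sqrt{r_0}$, which may increase from line to line. We have $\theta\leq r_0^2$ there, and
\begin{equation}\label{smallK}
|\sK U|^2\leq|\sK^{1/2}U|\,|\sK^{3/2}U|\leq C\sqrt\theta,\qquad\text{so that}\qquad|\sK U|\leq\eta .
\end{equation}
The function $\Theta=P+Q=\theta-Z$ is Lipschitz on $[0,r_0]$. Define
\[
\omega^2=\Theta(0)+\frac{r^2}{25},\qquad y=r\omega,\qquad M=\int_0^rW\,dt,\qquad G=\int_0^rW\Big(\omega^2+\frac{t^2}{25}\Big)dt .
\]

\begin{proposition}\label{growth}
On $(0,r_0]$ we have $|\Theta-\omega^2|\leq\eta\omega^2$ and, almost everywhere,
\begin{align}
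rWP&\geq(1-\eta)G-Cr^2y,\label{g1}\\
rW\omega^2&\geq\Big(\frac54-\eta\Big)G-\eta My-Cr^2y .\label{g2}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{smallK}, $|Z'|\leq\eta(\sqrt P+r)$. Hence $|\Theta-\omega^2|\leq\eta\,(r^2+r\max_{[0,r]}\sqrt\Theta)$. This shows first that $\max_{[0,r]}\Theta\leq C\omega^2$, and then that $|\Theta-\omega^2|\leq\eta\omega^2$.

By Lemma \ref{stress},
\[
(rWP)'=W\Big(P+Qr\cot r+\frac{r\theta'}2-Zr\tan r\Big)-\frac{rJ}2e'\geq(1-\eta)W\Big(\omega^2+\frac{r^2}{25}\Big)-Cr^2\omega .
\]
Since $rWP\geq0$, integration gives \eqref{g1}.

Next, split $U=U^0+U^1$ and $X=X^0+X^1$ according to whether $l_p=0$ or not. The Poincar\'e inequality on the circle reads $|U^1(t)|\leq t\sqrt{Q(t)}$. Fix $r$ and let $v=U^0(r)$. For $t\leq r$ we have $|U(t)-v|\leq Cy(r)$. Since $\sL v=0$, equation \eqref{ode} gives
\[
\frac d{dt}\langle X,U-v\rangle=W\Theta+\Big\langle W\Big(\frac{\sK}{\cos^2t}-\theta\Big)U+J(e-\sE)U,\ U-v\Big\rangle .
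\]
By \eqref{smallK}, the last term is at most $(\eta W+Ct)\,y(r)$ in absolute value. At $t=r$ we have $\langle X,U-v\rangle=\langle X,U^1\rangle\leq rW\sqrt{PQ}$. As $t\to0$, $X^0(t)$ tends to $0$. Also $|\langle X^1,U^1\rangle|\leq tW(t)$ almost everywhere, and this tends to $0$ along a sequence because $W$ is integrable. Integrating, and using $\int_0^rW\omega^2\geq G/2$, we obtain
\begin{equation}\label{g3}
rW\sqrt{PQ}\geq\Big(\frac12-\eta\Big)G-\eta My-Cr^2y .
\end{equation}
Finally $\sqrt{PQ}\leq\frac14P+Q$, that is, $\Theta\geq\frac34P+\sqrt{PQ}$. Adding $\frac34$ times \eqref{g1} to \eqref{g3} gives \eqref{g2}.
\end{proof}

What matters in \eqref{g2} is that the constant $5/4$ is larger than $1$.

\subsection{Step 4: Conclusion}

We use $\log y$ as the variable, and denote the corresponding derivative by a dot. Since
\[
(\log y)'=\frac{\omega^2+r^2/25}{r\omega^2}\in\Big[\frac1r,\frac2r\Big]\qquad\text{and}\qquad\omega^2\geq\frac y5,
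\]
we have $\dot G=rW\omega^2$, $\dot M\leq rW\leq5\dot G/y$, and $(r^2)\dot{}\geq r^2$. Put $g=G/y$. With fixed constants $C_1$ and $\eta=C_1\sqrt{r_0}$, inequality \eqref{g2} gives
\[
\dot g\geq\Big(\frac14-\eta\Big)g-\eta M-C_1r^2,\qquad\dot M\leq5(g+\dot g).
\]
Consider
\[
\Xi=M-55g-110\,C_1r^2 .
\]
If $\eta\leq1/20$, then
\[
\dot\Xi\leq5g-50\dot g-110\,C_1r^2\leq-5g+50\eta M-60\,C_1r^2 .
\]
Substituting $M=\Xi+55g+110\,C_1r^2$, we see that for $\eta\leq1/550$,
\begin{equation}\label{lyap}
\dot\Xi\leq50\,\eta\,\Xi\qquad\text{on }(0,r_0].
\end{equation}
We fix $r_0$, depending on $d$ and $\nu$, so that all of the above holds and $100\eta\leq\nu$. There are two cases.

\paragraph{Case 1: $\Xi(r_1)>0$ for some $r_1\in(0,r_0]$.} By \eqref{lyap}, $y^{-50\eta}\,\Xi$ is nonincreasing in $r$. Since $y\geq r^2/5$, for $r\leq r_1$ we have
\[
M(r)\geq\Xi(r)\geq\Xi(r_1)\Big(\frac{y(r)}{y(r_1)}\Big)^{50\eta}\geq c'r^{100\eta}
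\]
with some $c'>0$. This is \eqref{conc}.

\paragraph{Case 2: $\Xi\leq0$ on $(0,r_0]$.} We show that this is impossible for small $\delta$. On $(0,r_0]$ we have $M\leq C(g+r^2)$. Moreover $g\leq C(W\omega+r^2)$ by \eqref{g1}, and $r^2\leq CW$ by \eqref{flux}. Hence $M+r^2\leq CW$ on this interval.

By \eqref{form}, $G(r_0)\leq C\int\beta\theta\leq C$, so that $M(r_0)\leq C(r_0)$. Using \eqref{form} again, $M(r)=\int_0^rW\leq C(r_0)$ on all of $[0,\pi/2]$. Together with \eqref{flux}, this shows that for every $\eps>0$,
\[
M+r^2\leq C(r_0,\eps)\,W\qquad\text{almost everywhere on }(0,\pi/2-\eps).
\]
Let $p$ be the multiplet with $(l_p,\kappa_p)=(0,d-2)$ and lowest eigenvalue, so that $E_p\leq C$ by \eqref{low}. Integrating \eqref{ode} from $0$, we get on $(0,\pi/2-\eps)$
\[
|U_p'(r)|\leq C(\eps)\,\frac{M+r^2}W\,\max_{[0,r]}|U_p|\leq C(r_0,\eps)\max_{[0,r]}|U_p| .
\]
Now $(d-2)U_p(0)^2\leq Z(0)\leq\theta(0)\leq\delta$. Gronwall's lemma gives $U_p^2\leq C(r_0,\eps)\,\delta$ on $[0,\pi/2-\eps]$, while $U_p^2\leq1$ everywhere. Therefore
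\[
c\leq D_p\rho_p=\int_0^{\pi/2}U_p^2J\,dr\leq C(r_0,\eps)\,\delta+C\eps .
\]
Choosing first $\eps$ and then $\delta_0\leq r_0^2$ small, we reach a contradiction for $\delta\leq\delta_0$. Only Case 1 can occur, and Theorem \ref{th2} is proved.

\section{Other proofs}\label{secother}

\subsection{Proof of Corollary \ref{corbgk}}

By \eqref{exact}, $F$ is a local diffeomorphism from $X^s$ to $Y^s$ near $\alpha^\hbar$. By Lemma \ref{smooth} and Remark \ref{gibbs}, the map $\varrho\mapsto\varrho_{\rm eq}[\varrho]=\varrho_{F^{-1}(m[\varrho])}$ is well defined and smooth on a neighborhood of $\varrho^0$ in $\calJ^s$. The group $\mathcal U_t\varrho=e^{i\hbar t\Delta/2}\varrho\,e^{-i\hbar t\Delta/2}$ is strongly continuous and isometric on $\calJ^s$. The contraction principle then applies to
\[
\varrho(t)=e^{-t/\tau}\mathcal U_t\varrho^0+\frac1\tau\int_0^te^{-(t-t')/\tau}\,\mathcal U_{t-t'}\varrho_{\rm eq}[\varrho(t')]\,dt',
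\]
and this formula shows that $\varrho(t)\geq0$.

\subsection{Proof of Corollary \ref{corR}}

The inverse stereographic projection $\pi(y)=(ay,1-a)$ maps $\Rm^d$ conformally onto $\Sm^d\setminus\{\infty\}$, with factor $a$. Hence $\psi\mapsto a^{d/2}\psi\circ\pi$ is unitary from $L^2(\Sm^d)$ to $L^2(\Rm^d)$. To a density operator on $\Rm^d$ with density $n=a^d$ we associate $\Psi=(\sqrt{\rho_p}\,\phi_p/\sqrt n)_p$. Then
\[
|\Psi|=1,\qquad j=n\Im\langle\Psi,\nabla\Psi\rangle,\qquad k=|\nabla\sqrt n|^2+n|\nabla\Psi|^2 .
\]
The energy constraint reads $|\nabla\Psi|^2=a^2\,\theta\circ\pi$, that is, $|\nabla(\Psi\circ\pi^{-1})|^2=\theta$ on the punctured sphere. Such a map is Lipschitz and extends to $\Sm^d$. The feasible sets of Theorem \ref{th2} and of the corollary are thus unitarily equivalent, and so are their unique minimizers.

The class of forms \eqref{weak} is stable under conformal changes of variables and under $\psi\mapsto\chi\psi$ for smooth real $\chi$; these operations multiply $\beta$ by a smooth function. Suppose that the minimizer on $\Rm^d$ is a weak quantum Maxwellian with $\beta\in L^q_{\rm loc}$. Then $-\log\vs$ has such a representation on $\Sm^d\setminus\{\infty\}$. By invariance under $\Gamma$, it has one on the complement of any point of the orbit of $\infty$, which is a sphere $\Sm^{d-2}$.

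Take a smooth partition of unity $(\chi_i)$ on $\Sm^d$, so fine that the union of any two supports misses a point of this orbit. The quadratic form $\mathfrak h$ of $-\log\vs$ satisfies
\[
\mathfrak h(\psi)=\frac14\sum_{i,i'}\Big(\mathfrak h\big((\chi_i+\chi_{i'})\psi\big)-\mathfrak h\big((\chi_i-\chi_{i'})\psi\big)\Big).
\]
Each term has the form \eqref{weak}, with leading coefficient $\chi_i\chi_{i'}$ times a nonnegative $L^q$ function. So $\vs$ is a weak quantum Maxwellian on $\Sm^d$ with $\beta\in L^q$, which contradicts Theorem \ref{th2} for small $\delta$.

\subsection{Proof of Proposition \ref{prop1d}}

Let $\Psi=(\sqrt{\rho_p}f_p)_p$, $E_p=-\log\rho_p$, $\sE=\mathrm{diag}(E_p)$, and $\theta=(k-|\nabla\sqrt n|^2)/n>0$. Then $|\Psi|=1$ and $|\Psi'|^2=\theta$. The proof of Lemma \ref{bounds}(i) shows that $\sE^i\Psi$ is continuous for every $i$. Testing \eqref{eq1d} with $\rho_p\chi\overline{f_p}$, summing and taking real parts gives $A=\langle\Psi,\sE\Psi\rangle-\beta\theta$. Moreover, $X=n\beta\Psi'$ satisfies
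\begin{equation}\label{X1d}
\sE^iX(x)=\int_0^xn\,(A-\sE)\sE^i\Psi\,dt,\qquad\beta=\frac{|X|}{n\sqrt\theta}.
\end{equation}
In particular $\beta$ is continuous.

Suppose that $X(x_0)=0$ for some $x_0\in(0,1)$. Green's identity on $[0,x_0]$ then gives $(E_p-E_q)\int_0^{x_0}\phi_p\overline{\phi_q}=0$ for all $p,q$. The minimizer therefore commutes with the indicator function of $[0,x_0]$, and its kernel vanishes at $(x,x')$ when $x<x_0<x'$. This is impossible, since the kernel is continuous and equals $n(x_0)>0$ at $(x_0,x_0)$. Hence $X\neq0$ and $\beta>0$ on $(0,1)$.

Assume now that $\beta$ and all the $\sE^i\Psi$ are of class $C^b$ on $(0,1)$; we have just seen this for $b=0$. Then $A$ is $C^b$. By \eqref{X1d}, $\sE^iX$ and $\beta$ are $C^{b+1}$, and so is $\sE^i\Psi'=\sE^iX/(n\beta)$. By induction, $A$ and $\beta$ are smooth on $(0,1)$.

\begin{thebibliography}{99}

\bibitem{Ang} S.~B. Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:91--107, 1990.

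\bibitem{BBG} P.~B\'erard, G.~Besson, and S.~Gallot. Embedding Riemannian manifolds by their heat kernel. \emph{Geom. Funct. Anal.}, 4:373--398, 1994.

\bibitem{DGM} P.~Degond, S.~Gallego, and F.~M\'ehats. On quantum hydrodynamic and quantum energy transport models. \emph{Commun. Math. Sci.}, 5(4):887--908, 2007.

\bibitem{DR} P.~Degond and C.~Ringhofer. Quantum moment hydrodynamics and the entropy principle. \emph{J. Statist. Phys.}, 112(3-4):587--628, 2003.

\bibitem{DS} M.~Dimassi and J.~Sj\"ostrand. \emph{Spectral asymptotics in the semi-classical limit}. Cambridge University Press, 1999.

\bibitem{DP} R.~Duboscq and O.~Pinaud. Constrained minimizers of the von Neumann entropy and their characterization. arXiv:1910.12733, 2019.

\bibitem{DP-JFA} R.~Duboscq and O.~Pinaud. A constrained optimization problem in quantum statistical physics. arXiv:1904.00600, 2019.

\bibitem{DP-JMPA} R.~Duboscq and O.~Pinaud. On the minimization of quantum entropies under local constraints. \emph{J. Math. Pures Appl.}, 128:87--118, 2019.

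\bibitem{DP-Gibbs} R.~Duboscq and O.~Pinaud. On local quantum Gibbs states. arXiv:2005.10342, 2020.

\bibitem{HR} B.~Helffer and D.~Robert. Calcul fonctionnel par la transformation de Mellin et op\'erateurs admissibles. \emph{J. Funct. Anal.}, 53:246--268, 1983.

\bibitem{JMM} A.~J\"ungel, D.~Matthes, and J.~P. Mili\v{s}i\'c. Derivation of new quantum hydrodynamic equations using entropy minimization. \emph{SIAM J. Appl. Math.}, 67(1):46--68, 2006.

\bibitem{Lev} C.~D. Levermore. Moment closure hierarchies for kinetic theories. \emph{J. Statist. Phys.}, 83(5-6):1021--1065, 1996.

\bibitem{MP} F.~M\'ehats and O.~Pinaud. An inverse problem in quantum statistical physics. \emph{J. Stat. Phys.}, 140(3):565--602, 2010.

\bibitem{MP-JDE} F.~M\'ehats and O.~Pinaud. The quantum Liouville-BGK equation and the moment problem. \emph{J. Differential Equations}, 263(7):3737--3787, 2017.

\bibitem{NY} B.~Nachtergaele and H.-T. Yau. Derivation of the Euler equations from quantum dynamics. \emph{Comm. Math. Phys.}, 243(3):485--540, 2003.

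\bibitem{Nay} S.~Nayatani. First-eigenvalue maximization and inflation of maps. arXiv:2506.05681, 2025.

\bibitem{Zw} M.~Zworski. \emph{Semiclassical analysis}. Graduate Studies in Mathematics 138, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
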